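\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\hB}{\widehat{\cB}}\newcommand{\hE}{\widehat{\cE}}
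\newcommand{\tG}{\widetilde G}
\newcommand{\Zt}{\mathbb Z/2\mathbb Z}\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\unit}{\mathbf 1}\newcommand{\id}{\mathrm{id}}\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Mext}{\mathcal M_{\mathrm{ext}}}
\newcommand{\Mrib}{\mathcal M_{\mathrm{ext}}^{\theta}}
\DeclareMathOperator{\FPdim}{FPdim}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Vc}{Vec}
\DeclareMathOperator{\SV}{SVec}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fun}{Fun}

\title{Ribbon Anomalies and Minimal Modular Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the premodular categories that admit a minimal modular extension, without assuming unitarity or pseudo-unitarity. Beyond the obstructions of Galindo and Venegas-Ram\'irez to a minimal non-degenerate extension, there is exactly one further obstruction, which we call the ribbon anomaly. We identify it in terms of $H^2(G,\Zt)$ and determine its possible values when the M\"uger center is Tannakian or has positive dimensions. It vanishes for slightly degenerate categories. Hence every super-modular category has a minimal modular extension, which answers a question left open by Johnson-Freyd and Reutter.
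\end{abstract}

\section{Introduction}

This paper determines when a premodular category embeds, together with its ribbon structure, in a modular category of the smallest dimension allowed by its M\"uger center.

Let $\cB$ be a braided fusion category over $\mathbb C$ with M\"uger center $\cE=\cZ_2(\cB)$. A \emph{minimal non-degenerate extension} of $\cB$ is a non-degenerate braided fusion category $\cM\supset\cB$ with $\FPdim(\cM)=\FPdim(\cB)\FPdim(\cE)$. If $\cB$ is premodular, a \emph{minimal modular extension} is such an $\cM$ with a ribbon structure extending that of $\cB$. The existence problem goes back to M\"uger \cite{Mu}.

Galindo and Venegas-Ram\'irez \cite[Theorem 1.1]{GV} solved the non-degenerate version of the problem. Let $\Rep(G)$ be the maximal Tannakian subcategory of $\cE$. They showed that a minimal non-degenerate extension exists if and only if the following holds.
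\begin{enumerate}
\item[(GV)] If $\cE=\Rep(G)$, the anomaly $O_4(\cB)\in H^4(G,\Cx)$ vanishes. Otherwise, the $G$-action on the de-equivariantization $\cB_G$ extends to a fermionic action on some minimal non-degenerate extension $\cS$ of $\cB_G$, with $O_4(\cS^G)=0$.
\end{enumerate}
If all quantum dimensions in $\cB$ are positive, then its ribbon structure extends automatically, by the dimension count in \cite[Section 1.3]{JFR}. This argument does not apply to other premodular categories. Our goal is to treat all of them.

To state the result, we fix some notation. By Deligne's theorem, $\cE=\Rep(\tG,z)$ for a finite group $\tG$ and a central element $z$ with $z^2=1$. The Tannakian case is $z=1$. We have $G=\tG/\langle z\rangle$, and we write $\alpha\in H^2(G,\Zt)$ for the class of the extension $\tG$, with $\alpha=0$ if $z=1$. The ribbon structure of $\cE$ is given by a second central element $u\in\tG$ with $u^2=1$: the quantum dimension of $V\in\cE$ is $d(V)=\tr_V(u)$. So $u=1$ means that transparent objects have positive dimensions. It puts no positivity condition on the other objects of $\cB$.

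In Section \ref{sec:obs} we define a finite abelian $2$-group $A(\cE)$, depending only on $(\tG,z)$, and a homomorphism $\iota_u\colon\Mext(\cE)\to A(\cE)$. Here $\Mext(\cE)$ is the group of minimal non-degenerate extensions of $\cE$. To each premodular $\cB$ satisfying (GV) we attach its \emph{ribbon anomaly}
\[
O_\theta(\cB)\in A(\cE)/\operatorname{Im}(\iota_u).
\]

\begin{Theorem}[Theorems \ref{thm:four}, \ref{thm:main}, \ref{thm:super} and Propositions \ref{prop:range}, \ref{prop:sharp}]\label{thm:intro}
Let $\cB$ be a premodular category.
\begin{enumerate}
\item[$(1)$] $\cB$ admits a minimal modular extension if and only if {\rm(GV)} holds and $O_\theta(\cB)=0$.
\item[$(2)$] If $z=1$, the ribbon anomaly lies in $H^2(G,\Zt)/\iota_uH^3(G,\Cx)$. Its possible values are exactly the classes inflated from $H^2(G/\langle u\rangle,\Zt)$.
\item[$(3)$] If $u=1$, the ribbon anomaly lies in $H^2(G,\Zt)/\langle\alpha\rangle$, and every class occurs. When it vanishes, the ribbon structure extends to every minimal non-degenerate extension.
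\item[$(4)$] If $\cE\cong\SV$, then $\cB$ always admits a minimal modular extension. Its ribbon structure extends to all sixteen minimal non-degenerate extensions if the transparent fermion has dimension $1$, and to exactly four of them if it has dimension $-1$.
\item[$(5)$] If {\rm(GV)} holds, then $\cB$ has a modular extension of Frobenius--Perron dimension $4\FPdim(\cB)\FPdim(\cE)$. In general there is no smaller one.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In part (2), $\iota_u(\omega)$ is the K\"unneth component in $H^2(G,\Zt)$ of the pullback of $\omega$ along $G\times\Zt\to G$, $(g,k)\mapsto gu^k$. Parts (2) and (3) show that (GV) is not sufficient for a minimal modular extension. This already happens for a pointed category of rank four (Example \ref{ex:four}). When $z\neq1$ and $u\ne1$, part (1) is still a complete criterion and Proposition \ref{prop:A} bounds $A(\cE)$ cohomologically, but apart from (4) we do not determine which values occur.
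\end{Remark}

The construction behind part (5) has two more consequences. Every Witt class of non-degenerate braided fusion categories contains a modular category (Corollary \ref{cor:witt}). Also, Schopieray's Galois-modular extension conjecture holds for every premodular category with Tannakian M\"uger center (Corollary \ref{cor:galois}).

Johnson-Freyd and Reutter \cite{JFR} proved that every slightly degenerate braided fusion category has a minimal non-degenerate extension, and deduced part (4) for positive ribbon structures. They left the general super-modular case open \cite[Section 1.3]{JFR}, and it is still listed as open in \cite{Atlas}. Our proof of (4) uses their theorem. Johnson-Freyd, Ostrik and Yu \cite{JOY} showed that every class in $H^4(G,\Cx)$ is an anomaly $O_4$; parts (2) and (3) are the corresponding statements for $O_\theta$. Johnson-Freyd \cite{JF} studied Schopieray's conjecture, and assumed pseudo-unitarity precisely in order to extend the spherical structure. Czenky et al.\ \cite{CJN} developed an obstruction theory for pivotal and spherical structures on graded extensions. Our Proposition \ref{prop:key} is a vanishing result for a problem of that kind, which we prove directly. Its first two steps parallel the arguments of Luo and Tian \cite{LT} for autoequivalences of minimal extensions of slightly degenerate categories.

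The paper is arranged as follows. Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:ribbon} we turn any non-degenerate extension into a modular one of four times the dimension. In Section \ref{sec:obs} we define the ribbon anomaly, which measures whether this factor can be removed, and prove the criterion. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

All categories are over $\mathbb C$. Our general references are \cite{DGNO,EGNO}. We suppress associativity constraints.

\subsection{Braided fusion categories}

We write $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. For $x$ invertible and $Y$ simple, define scalars by $c_{x,x}=q(x)\,\id$ and $c^2_{x,Y}=b(x,Y)\,\id$. On invertible objects, $q$ is a quadratic form with bicharacter $b$.

Let $\cD$ be a fusion subcategory of a non-degenerate $\cN$. By \cite[Theorems 3.10, 3.13, 3.14]{DGNO}, its centralizer satisfies
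\[
C_\cN(C_\cN(\cD))=\cD,\qquad \FPdim(\cD)\FPdim(C_\cN(\cD))=\FPdim(\cN),
\]
and $\cN\cong C_\cN(\cD)\boxtimes\cD$ if $\cD$ is non-degenerate.

\subsection{Ribbon structures and sphericalization}\label{sub:sph}

A \emph{twist} is a natural automorphism $\theta$ of the identity functor with $\theta_{X\otimes Y}=c^2_{X,Y}(\theta_X\otimes\theta_Y)$. It is a \emph{ribbon structure} if $\theta_{X^*}=(\theta_X)^*$. Twists correspond to pivotal structures, and ribbon structures to spherical ones \cite[Section 8.10]{EGNO}. A ribbon structure is determined by its dimension function $d$. For invertible $x$ it satisfies $d(x)=\pm1$ and $\theta_x=q(x)d(x)$. A \emph{premodular} category is a braided fusion category with a ribbon structure, and it is \emph{modular} if it is non-degenerate. Modular extensions are always required to extend the given ribbon structure.

If $\cN$ is non-degenerate and $\FPdim(\cN)\in\mathbb Z$, then its ribbon structures are exactly those given on simple objects by
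\begin{equation}\label{eq:signs}
d(X)=b(y,X)\FPdim(X),\qquad y\in\cN\text{ invertible},\quad y\otimes y\cong\unit.
\end{equation}
Indeed, there is a positive one \cite[Propositions 8.23, 8.24]{ENO1}, and the tensor automorphisms of the identity functor are the $b(y,-)$ \cite[Section 6]{GN}.

Every fusion category $\cM$ has a \emph{sphericalization} $\widetilde\cM$, the equivariantization of $\cM$ under the action of $\Zt$ by the double dual; see \cite[Remark 3.1]{ENO1} and \cite[Section 7.21]{EGNO}. Its simple objects are the pairs $(X,p)$, where $X$ is simple and $p\colon X\to X^{**}$ is one of the two isomorphisms giving equal left and right dimensions. The maps $p$ form a spherical structure, and $\FPdim(\widetilde\cM)=2\FPdim(\cM)$. The object $e=(\unit,-\id)$ has $d(e)=-1$ and interchanges the two lifts of each simple object. If $\cM$ is braided, then so are $\widetilde\cM$ and the forgetful functor, and $\cZ_2(\widetilde\cM)$ is the preimage of $\cZ_2(\cM)$.

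We denote by $\cR=\langle e\rangle$ the premodular category $\Rep(\Zt)$ with
\[
q(e)=1,\qquad d(e)=\theta_e=-1,
\]
and we put $\hB=\cB\boxtimes\cR$. A ribbon structure on a fusion subcategory $\cB\subset\cM$ selects a lift of each object of $\cB$. This identifies the preimage of $\cB$ in $\widetilde\cM$ with $\hB$, as premodular categories.

\subsection{De-equivariantization}\label{sub:beta}

If $\Rep(G)\subset\cZ_2(\cK)$, the category $\cK_G$ of $\Fun(G)$-modules in $\cK$ is braided, $G$ acts on it by braided autoequivalences, and $(\cK_G)^G\cong\cK$ \cite[Section 4]{DGNO}.

Let $a\in\cK_G$ be invertible, with an isomorphism $m\colon a\otimes a\to\unit$, and suppose $g_*(a)\cong a$ for all $g\in G$. For each $g$, exactly two isomorphisms $\eta\colon g_*(a)\to a$ satisfy $m(\eta\otimes\eta)=g_*(m)$. The pairs $(g,\eta)$ form a central extension $G_a$ of $G$ by $\{\pm1\}$, independent of $m$. We denote its class by
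\[
\beta(a)\in H^2(G,\Zt).
\]
For a fermion, this is the class used in \cite[Section 3.4]{GV}. The following properties come directly from the definition.
\begin{itemize}
\item $\beta$ is preserved by equivariant tensor functors and is additive under $\boxtimes$ with the diagonal action. Since $\cK_G$ is braided, it is also additive under $\otimes$.
\item $\beta(a)=0$ if and only if $a$ is the image of an invertible $y\in\cK$ with $y\otimes y\cong\unit$.
\item The subcategory $\langle a\rangle^G\supset\Rep(G)$ of $\cK$ has the fusion rules of $\Rep(G_a)\supset\Rep(G)$.
\item If $G_\gamma$ is the central extension with class $\gamma\in H^2(G,\Zt)$, the generator $a$ of $\Rep(G_\gamma)_G$ has $\beta(a)=\gamma$. In the same way, for $z\ne1$ the fermion $f\in\cE_G\cong\SV$ has $\beta(f)=\alpha$.
\end{itemize}

\subsection{The torsor of minimal extensions}\label{sub:torsor}

Let $L$ be a connected \'etale algebra in a braided fusion category $\cC$, and let $\cC_L^0$ be the category of local modules. The free module functor is a braided functor from the centralizer of $L$ to $\cC^0_L$. If $\cC$ is non-degenerate, then so is $\cC_L^0$, and its dimension is $\FPdim(\cC)/\FPdim(L)^2$ \cite[Section 3]{DMNO}. If $\cC$ is premodular, $\theta_L=\id$ and $d(L)\neq0$, then the twists of the underlying objects form a ribbon structure on $\cC_L^0$ \cite{KO}. These hypotheses hold for the canonical algebra
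\[
L_\cB=\bigoplus_{X\in\Irr(\cB)}X\boxtimes X^*\in\cB\boxtimes\cB^{\rev}
\]
of a premodular category $\cB$.

Let $\Mext(\cB)$ be the set of minimal non-degenerate extensions of $\cB$, up to braided equivalence compatible with the embeddings. For $\cM\in\Mext(\cB)$ and $\cP\in\Mext(\cE)$, set $\cM\cdot\cP=(\cM\boxtimes\cP)^0_{L_\cE}$.

\begin{Theorem}[{\cite[Theorems 4.20, 4.22, 5.4]{LKW}}]\label{thm:LKW}
This operation makes $\Mext(\cE)$ a finite abelian group, whose unit is the Drinfeld center $\cZ(\cE)$. The set $\Mext(\cB)$ is empty or a torsor over it. The map $\omega\mapsto\cZ(\Vc_G^\omega)$ is an isomorphism $H^3(G,\Cx)\to\Mext(\Rep(G))$.
\end{Theorem}

The statements in \cite{LKW} are made for unitary categories, but the proofs apply unchanged to braided fusion categories; see \cite[Remark 3.1]{JF}.

For $\cB$ premodular, let $\Mrib(\cB)\subset\Mext(\cB)$ consist of the extensions to which the ribbon structure of $\cB$ extends.

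\begin{Lemma}\label{lem:orbit}
$\Mrib(\cE)$ is a subgroup of $\Mext(\cE)$, and $\Mrib(\cB)$ is empty or a single orbit of this subgroup.
\end{Lemma}

\begin{proof}
Since ribbon structures descend to local $L_\cE$-modules, $\Mrib(\cB)\cdot\Mrib(\cE)\subset\Mrib(\cB)$. As $\cZ(\cE)\in\Mrib(\cE)$ and $\Mext(\cE)$ is finite, $\Mrib(\cE)$ is a subgroup.

For $\cM,\cM'\in\Mext(\cB)$, put $[\cM',\cM]=(\cM'\boxtimes\cM^\rev)^0_{L_\cB}$, with $\cE$ embedded through the first factor. By its dimension it lies in $\Mext(\cE)$, and it lies in $\Mrib(\cE)$ if $\cM,\cM'\in\Mrib(\cB)$. Moreover $[\cM\cdot\cP,\cM]=[\cM,\cM]\cdot\cP$. Indeed, both sides are the local modules in $\cP\boxtimes\cM\boxtimes\cM^\rev$ over the product of the mutually centralizing algebras $L_\cE\boxtimes\unit$ and $\unit\boxtimes L_\cB$. So if $\cM$ and $\cM\cdot\cP$ lie in $\Mrib(\cB)$, then $\cP\in\Mrib(\cE)$.
\end{proof}

\section{Ribbon structures on non-degenerate extensions}\label{sec:ribbon}

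In this section we show that a ribbon structure always extends from the centralizer of a boson of dimension $-1$. The sphericalization supplies such a boson.

\subsection{Extension from the centralizer of a boson}

We first record a standard fact, in a form that needs no ribbon structure.

\begin{Lemma}\label{lem:fixed}
In a braided fusion category, let $x$ be invertible and $Y$ simple. If $x\otimes Y\cong Y$, then $q(x)b(x,Y)=1$.
\end{Lemma}

\begin{proof}
Choose lifts $\tilde x,\widetilde Y$ to the sphericalization. After changing the lift of $x$ if necessary, $\tilde x\otimes\widetilde Y\cong\widetilde Y$. Since $d(\widetilde Y)\neq0$, we get $d(\tilde x)=1$ and $\theta_{\tilde x}=q(x)$. The twist equation now reads $\theta_{\widetilde Y}=b(x,Y)q(x)\theta_{\widetilde Y}$.
\end{proof}

\begin{Proposition}\label{prop:key}
Let $\cN$ be a non-degenerate braided fusion category, and let $e\in\cN$ satisfy $e\otimes e\cong\unit$ and $q(e)=1$. Every ribbon structure $\theta$ on $C_\cN(e)$ with $\theta_e=-1$ extends to a ribbon structure on $\cN$.
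\end{Proposition}

\begin{proof}
The sign $b(e,-)$ defines a faithful grading $\cN=\cN_0\oplus\cN_1$, with $\cN_0=C_\cN(e)$ and $\cZ_2(\cN_0)=\langle e\rangle$. We will use the two expressions for the full twist of three strands:
\begin{equation}\label{eq:full}
c^2_{X\otimes Y,Z}\,(c^2_{X,Y}\otimes\id_Z)=c^2_{X,Y\otimes Z}\,(\id_X\otimes c^2_{Y,Z}).
\end{equation}
On each side the two factors commute, by naturality.

\emph{Step 1: definition of $\theta$ on $\cN_1$.} By \eqref{eq:full} and the twist equation in $\cN_0$, the isomorphisms
\[
(\theta_X\otimes\id_Y)\,c^2_{X,Y},\qquad X\in\cN_0,\quad Y\in\cN_1,
\]
make the identity functor of $\cN_1$ a left $\cN_0$-module autoequivalence. The bimodule category $\cN_1$ is invertible, so every such autoequivalence is isomorphic to $-\otimes y$ for an invertible $y\in\cN_0$ \cite[Proposition 4.2, Theorem 6.1]{ENO3}. Hence there are natural isomorphisms $\varphi_Y\colon Y\to Y\otimes y$ with
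\begin{equation}\label{eq:module}
\varphi_{X\otimes Y}=(\theta_X\otimes\varphi_Y)\,c^2_{X,Y},\qquad X\in\cN_0,\quad Y\in\cN_1.
\end{equation}
Let $X$ be simple. Naturality of $\varphi$ gives $(c^2_{X,Y}\otimes\id_y)\varphi_{X\otimes Y}=\varphi_{X\otimes Y}c^2_{X,Y}$. Substituting \eqref{eq:module} and using naturality of the braiding, we obtain
\[
(c^2_{X,Y}\otimes\id_y)(\theta_X\otimes\varphi_Y)=(\theta_X\otimes\varphi_Y)c^2_{X,Y}=c^2_{X,Y\otimes y}(\theta_X\otimes\varphi_Y).
\]
Since $c^2_{X,Y\otimes y}=b(y,X)\,c^2_{X,Y}\otimes\id_y$, it follows that $b(y,X)=1$. Thus $y\in\cZ_2(\cN_0)$, so $y$ is $\unit$ or $e$. For simple $Y\in\cN_1$ we have $q(e)b(e,Y)=-1$, so Lemma \ref{lem:fixed} excludes $y=e$. Therefore $y=\unit$, and we set $\theta_Y=\varphi_Y$ for $Y\in\cN_1$.

\emph{Step 2: the twist equation.} For $X,Y\in\cN$ put
\[
\psi_{X,Y}=\theta_{X\otimes Y}^{-1}\,c^2_{X,Y}\,(\theta_X\otimes\theta_Y).
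\]
By \eqref{eq:module}, $\psi_{X,Y}=\id$ if $X\in\cN_0$. The same holds if $Y\in\cN_0$, because $c_{X,Y}\psi_{X,Y}=\psi_{Y,X}c_{X,Y}$. By \eqref{eq:full},
\[
\psi_{X\otimes Y,Z}(\psi_{X,Y}\otimes\id_Z)=\psi_{X,Y\otimes Z}(\id_X\otimes\psi_{Y,Z}).
\]
For simple $X,Y,Z\in\cN_1$ this becomes $\psi_{X,Y}\otimes\id_Z=\id_X\otimes\psi_{Y,Z}$. Close the strand $Z$ with the coevaluation $\unit\to Z\otimes Z^*$ and a left inverse of it. The result expresses $\psi_{X,Y}$ as $\id_X$ tensored with an endomorphism of $Y$. So $\psi_{X,Y}$ is a scalar $\lambda_{X,Y}$, and $\lambda_{X,Y}=\lambda_{Y,Z}$ for all $X,Y,Z$. Hence these scalars have a common value $\lambda$. Multiplying $\theta$ on $\cN_1$ by $\lambda^{-1/2}$ preserves \eqref{eq:module} and makes $\theta$ a twist on $\cN$.

\emph{Step 3: the Gauss sum is non-zero.} We adapt the usual computation for modular categories \cite[Section 8.15]{EGNO}. Let $\tr$ and $d$ be the trace and dimension of the pivotal structure given by $\theta$, and put
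\[
\tau=\sum_{X\in\Irr(\cN)}d(X)d(X^*)\theta_X,\qquad s_{X,Y}=\tr(c^2_{X,Y}).
\]
The matrix with entries $s_{X,Y}/(d(X)d(Y))$ is the matrix $\widetilde S$ of \cite[Section 2.8]{DGNO}, which is defined without a spherical structure. It is invertible because $\cZ_2(\cN)=\Vc$ \cite[Proposition 3.7]{DGNO}. So $s$ is invertible.

The trace of the twist equation is $\theta_X\theta_Ys_{X,Y}=\sum_ZN_{X,Y}^Z\theta_Zd(Z)$. Since $N_{X,Y}^Z=N_{Y,Z^*}^{X^*}$, we have $\sum_XN_{X,Y}^Zd(X^*)=d(Y)d(Z^*)$. Therefore
\[
\sum_Xd(X^*)\theta_X\,s_{X,Y}=\theta_Y^{-1}d(Y)\,\tau\qquad\text{for all }Y\in\Irr(\cN).
\]
The vector $(d(X^*)\theta_X)_X$ is non-zero, so $\tau\ne0$.

\emph{Step 4: the ribbon condition.} Dualizing $\theta_{X^*}$ gives a second twist on $\cN$. Hence $\chi(X)=\theta_{X^*}/\theta_X$ defines a tensor automorphism of the identity functor. It is trivial on $\cN_0$, so $\chi(X)\chi(Y)=1$ for all simple $X,Y\in\cN_1$. Thus $\chi$ is a constant sign on $\cN_1$.

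The permutation $X\mapsto e\otimes X$ of $\Irr(\cN_0)$ preserves $d(X)d(X^*)$ and changes the sign of $\theta_X$. So $\cN_0$ contributes zero to $\tau$. If $\chi=-1$ on $\cN_1$, the permutation $X\mapsto X^*$ shows in the same way that $\cN_1$ contributes zero. This contradicts Step 3. Hence $\chi=1$, and $\theta$ is a ribbon structure.
\end{proof}

\subsection{From non-degenerate to modular extensions}

\begin{Theorem}\label{thm:four}
Let $\cB$ be premodular and let $\cM\supset\cB$ be any non-degenerate extension. Then there is a modular category $\cN\supset\widetilde\cM\supset\hB$ with $\FPdim(\cN)=4\FPdim(\cM)$. In particular, if $\Mext(\cB)\neq\varnothing$, then $\Mrib(\hB)\neq\varnothing$.
\end{Theorem}

\begin{proof}
The premodular category $\widetilde\cM$ contains $\hB$, and its M\"uger center is the Tannakian category $\cR$. Since $H^4(\Zt,\Cx)=0$, it has a minimal non-degenerate extension $\cN$ by \cite[Theorem 1.1(1)]{GV}. Then $C_\cN(e)=\widetilde\cM$, and Proposition \ref{prop:key} extends the ribbon structure to $\cN$. If $\cM$ is minimal, then $\FPdim(\cN)=\FPdim(\hB)\FPdim(\hE)$, and $\hE=\cZ_2(\hB)$.
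\end{proof}

\begin{Corollary}\label{cor:witt}
Every non-degenerate braided fusion category is Witt equivalent to a modular category.
\end{Corollary}

\begin{proof}
Take $\cB=\Vc$. Then $\cN^0_{\unit\oplus e}=(\widetilde\cM)_{\Zt}\cong\cM$, and passing to local modules preserves the Witt class \cite[Proposition 5.4]{DMNO}.
\end{proof}

A modular extension $\cN\supset\cB$ is \emph{Galois-modular} if $C_\cN(\cB)$ is integral. Schopieray conjectured that every premodular category has one; see \cite{JF,Sch}. The following removes the pseudo-unitarity hypothesis from the Tannakian case of \cite{JF}.

\begin{Corollary}\label{cor:galois}
Every premodular category $\cB$ with Tannakian M\"uger center has a Galois-modular extension.
\end{Corollary}

\begin{proof}
Let $\cE=\Rep(G)$. As in \cite[Remark 2.5]{JF}, choose a surjection of finite groups $H\to G$ along which $O_4(\cB)$ pulls back to zero. Then $\cD=(\cB_G)^H$ has M\"uger center $\Rep(H)$ and a minimal non-degenerate extension $\cM$. Comparing dimensions shows that $\cB$ and $\Rep(H)$ generate $\cD$.

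Apply Theorem \ref{thm:four} to $\cB\subset\cM$. Let $\cT\subset\widetilde\cD$ be the preimages of $\Rep(H)\subset\cD$ in $\widetilde\cM$. The category $\cT$ is Tannakian, since it has a braided functor to $\Vc$. It centralizes $\widetilde\cD$ and has dimension $2|H|=\FPdim(\cN)/\FPdim(\widetilde\cD)$, so $C_\cN(\widetilde\cD)=\cT$. As $\cB$ and $\cT$ generate $\widetilde\cD$, the category $\cT$ is its own centralizer in $C_\cN(\cB)$. By \cite[Proposition 4.56]{DGNO}, the de-equivariantization of $C_\cN(\cB)$ by $\cT$ is graded with trivial component $\Vc$. It is therefore pointed, and $C_\cN(\cB)$ is integral.
\end{proof}

\section{Obstruction theory for minimal modular extensions}\label{sec:obs}

By Theorem \ref{thm:four}, condition (GV) gives a minimal modular extension of $\cB\boxtimes\cR$. We now measure its failure to be a Deligne product. We keep the notation $\cE,\tG,z,u,G,\alpha$ of the introduction.

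\subsection{Invariants of minimal extensions of $\hB$}\label{sub:inv}

Ribbon structures play no role in this subsection. For $\cN\in\Mext(\hB)$ put $\cK(\cN)=C_\cN(\cB)$. This category has M\"uger center $\cE$ and dimension $4\FPdim(\cE)$. Call a simple object \emph{even} or \emph{odd} according to the sign $b(e,-)$. The even part is $C_\cN(\hB)=\hE$, so the odd part is non-zero.

The de-equivariantization $\cK(\cN)_G$ inherits this grading. Its even simple objects are $\unit,e$ if $z=1$, and $\unit,e,f,e\otimes f$ if $z\neq1$. All are fixed by $G$, and $f$ is transparent. Put
\[
\Lambda=\{\unit\}\ \text{ if }z=1,\qquad\Lambda=\{\unit,e\otimes f\}\ \text{ if }z\ne1.
\]
Checking each even simple object $x$, we find that for every odd simple $Y$,
\begin{equation}\label{eq:Lambda}
q(x)b(x,Y)=1\iff x\in\Lambda.
\end{equation}
The even simple objects act transitively on the odd ones, since $Y'\otimes Y^*$ is even for $Y,Y'$ odd. We define four invariants of $\cN$. Each is defined when the previous ones vanish.

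\begin{enumerate}
\item[(a)] For $Y$ odd and simple, $Y\otimes Y^*$ is the sum of the objects in the stabilizer of $Y$. By Lemma \ref{lem:fixed} and \eqref{eq:Lambda}, the stabilizer lies in $\Lambda$. So $\FPdim(Y)^2=2^{\delta(\cN)}$ with $\delta(\cN)\in\{0,1\}=\Zt$.
\item[(b)] If $\delta(\cN)=0$, choose an odd invertible object $a$ and put $\nu(\cN)=a\otimes a$. We have $q(a\otimes a)=q(a)^4=b(a\otimes a,a)$, and this number is a sign. So $\nu(\cN)\in\Lambda$.
\item[(c)] If also $\nu(\cN)=\unit$, write $g_*(a)\cong a\otimes x_g$. Since $g_*$ preserves $q$, we have $x_g\in\Lambda$. The map $g\mapsto x_g$ is a homomorphism $\xi(\cN)\in H^1(G,\Lambda)$.
\item[(d)] If also $\xi(\cN)$ is trivial, let $\beta(\cN)\in H^2(G,\Zt)/\langle\alpha\rangle$ be the class of $\beta(a)$.
\end{enumerate}
These do not depend on the choice of $a$, because even simple objects have order at most two and are fixed by $G$, and because $\beta(e)=0$ and $\beta(f)=\alpha$. If $z=1$, the first three invariants always vanish. Taking $\cB=\cE$ defines the invariants of any $\cP\in\Mext(\hE)$.

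\begin{Lemma}\label{lem:add}
Let $\cN\in\Mext(\hB)$ and $\cP\in\Mext(\hE)$. If one of $\delta,\nu,\xi,\beta$ is defined for both $\cN$ and $\cP$, then it is defined for $\cN\cdot\cP$, and its value there is the sum of its values on $\cN$ and $\cP$.
\end{Lemma}

\begin{proof}
Let $\cD\subset\cK(\cN)\boxtimes\cK(\cP)$ be spanned by the objects $X\boxtimes Y$ with $X$ and $Y$ of the same parity. It centralizes $\cB\boxtimes\cE$ and $e\boxtimes e$, and hence $L_{\hE}$. So the free module functor is a braided functor $F\colon\cD\to\cK(\cN\cdot\cP)$. On $\hE\boxtimes\hE$ it is the tensor product, and $F(X\boxtimes Y)$ has the parity of $X$.

Put $A=\Fun(G)$. The multiplication $F(A\boxtimes A)=A\otimes A\to A$ is an algebra homomorphism, equivariant for the diagonal action of $G$. Therefore
\[
\Phi\colon\cD_{G\times G}\to\cK(\cN\cdot\cP)_G,\qquad\Phi(X)=F(X)\otimes_{A\otimes A}A,
\]
is a tensor functor, equivariant for the diagonal action. Its source is the equal-parity part of $\cK(\cN)_G\boxtimes\cK(\cP)_G$, and $\Phi(x\boxtimes x')=x\otimes x'$ for even $x,x'$.

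For odd simple $Y,Y'$, the object $\Phi(Y\boxtimes Y')$ is odd. So $\FPdim(Y)\FPdim(Y')$ is an integer multiple of $2^{\delta(\cN\cdot\cP)/2}$, which proves the claim for $\delta$. For odd invertible $a,a'$, we can compute the other invariants of $\cN\cdot\cP$ with $\Phi(a\boxtimes a')$. The claims for $\nu$, $\xi$ and $\beta$ follow because $\Phi$ is an equivariant tensor functor.
\end{proof}

We call $\cN\in\Mext(\hB)$ \emph{split} if $\cN=\cM\boxtimes\cW$ with $\cM\in\Mext(\cB)$ and $\cW\in\Mext(\cR)$.

\begin{Lemma}\label{lem:split}
For $\cN\in\Mext(\hB)$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\cN$ is split.
\item[$(2)$] $\cK(\cN)$ contains an odd invertible object $y$ with $y\otimes y\cong\unit$.
\item[$(3)$] All four invariants of $\cN$ vanish.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (a) and (b) with $\cB=\Vc$, every $\cW\in\Mext(\cR)$ contains an odd invertible object of order two. So (1) implies (2). Given (2), the category $\cW=\langle e,y\rangle$ is non-degenerate of dimension $4$, since $b(e,y)=b(e,e\otimes y)=-1$. Then $\cN=C_\cN(\cW)\boxtimes\cW$ with $\cB\subset C_\cN(\cW)$, and (1) follows by counting dimensions.

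Given (2), the image of $y$ in $\cK(\cN)_G$ shows that (3) holds. Given (3), we may assume $\beta(a)=0$, after replacing $a$ by $a\otimes f$ if necessary. Then $a$ lifts to an object $y$ as in (2).
\end{proof}

\subsection{The obstruction group}

Since $L_{\hE}=L_\cE\boxtimes L_\cR$, we have
\begin{equation}\label{eq:product}
(\cM\boxtimes\cW)\cdot(\cP\boxtimes\cW')=(\cM\cdot\cP)\boxtimes(\cW\cdot\cW').
\end{equation}
In particular, the split elements form a subgroup of $\Mext(\hE)$.

\begin{Definition}
$A(\cE)$ is the quotient of $\Mext(\hE)$ by the subgroup of split extensions.
\end{Definition}

Groups of minimal extensions of Deligne products are studied in general by Nikshych \cite{Nik}. We need only the following description.

\begin{Proposition}\label{prop:A}
The invariants $\delta,\nu,\xi,\beta$ define a filtration of $A(\cE)$ whose successive quotients embed in
\[
\Zt,\qquad\Zt,\qquad H^1(G,\Zt),\qquad H^2(G,\Zt)/\langle\alpha\rangle.
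\]
In particular, $\beta$ is injective on the subgroup $A_0(\cE)$ where $\delta,\nu,\xi$ vanish. If $z=1$, then $\beta\colon A(\cE)\to H^2(G,\Zt)$ is an isomorphism, induced by projection onto the middle summand of
\[
\Mext(\hE)=H^3(G\times\Zt,\Cx)=H^3(G,\Cx)\oplus H^2(G,\Zt)\oplus H^3(\Zt,\Cx).
\]
\end{Proposition}

\begin{proof}
The first two statements follow from Lemmas \ref{lem:add} and \ref{lem:split}. Let $z=1$. The split extensions form the two outer summands of the K\"unneth decomposition. A normalized cocycle $\gamma\in Z^2(G,\Zt)$ in the middle summand corresponds to
\[
\Omega\bigl((g_1,k_1),(g_2,k_2),(g_3,k_3)\bigr)=(-1)^{\gamma(g_1,g_2)k_3}.
\]
Let $\cP=\cZ(\Vc^\Omega_{G\times\Zt})$, and let $t$ generate the factor $\Zt$. Then $\cK(\cP)$ consists of the objects supported on $\{1,t\}$, and those supported on $t$ are odd. We use the standard description of the twisted double \cite{DPR}. Objects supported on $t$ are projective representations with cocycle
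\[
\Omega(t,x,y)\,\Omega(x,y,t)\,\Omega(x,t,y)^{-1},
\]
which is the pullback of $(-1)^\gamma$. In the tensor product of two of them, the action of $x$ is corrected by $\Omega(t,t,x)\Omega(x,t,t)\Omega(t,x,t)^{-1}=1$. So the objects of $\cK(\cP)$ on which $t$ acts trivially form $\Rep(G_\gamma)$, and $\beta(\cP)=\gamma$.
\end{proof}

We now bring in the ribbon structure of $\cE$. For simple $V\in\cE$, let $u$ act on $V$ by $(-1)^{|V|}$. The automorphism $(g,k)\mapsto(gu^k,k)$ of $\tG\times\Zt$ induces a symmetric involution $\sigma$ of $\hE$, with
\[
\sigma(V\boxtimes e^k)=V\boxtimes e^{k+|V|}.
\]
Precomposing embeddings with $\sigma$ gives an involutive automorphism $\cQ\mapsto\cQ^\sigma$ of the group $\Mext(\hE)$. Define the homomorphism
\[
\iota_u\colon\Mext(\cE)\to A(\cE),\qquad\iota_u(\cP)=\bigl[(\cP\boxtimes\cZ(\cR))^\sigma\bigr].
\]
It is zero if $u=1$. If $z=1$, Proposition \ref{prop:A} identifies it with the map $H^3(G,\Cx)\to H^2(G,\Zt)$ described in the introduction.

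\begin{Lemma}\label{lem:iota}
The image of $\Mrib(\hE)$ in $A(\cE)$ is $\operatorname{Im}(\iota_u)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:signs}, an extension $\cQ$ lies in $\Mrib(\hE)$ if and only if it contains an invertible $y$ with $y\otimes y\cong\unit$ and $b(y,V\boxtimes e^k)=(-1)^{|V|+k}$ for all $V,k$. This says that $y$ is odd and centralizes $\sigma(\cE)$. By Lemma \ref{lem:split},
\begin{equation}\label{eq:shear}
\cQ\in\Mrib(\hE)\iff\cQ^\sigma\text{ is split}.
\end{equation}
So $\Mrib(\hE)$ consists of the elements
\[
(\cP\boxtimes\cW)^\sigma=(\cP\boxtimes\cZ(\cR))^\sigma\cdot(\cZ(\cE)\boxtimes\cW)^\sigma,\qquad\cP\in\Mext(\cE),\quad\cW\in\Mext(\cR).
\]
We have $\cZ(\cE)\in\Mrib(\cE)$, and $\cW\in\Mrib(\cR)$ by Proposition \ref{prop:key}. Hence the last factor is split by \eqref{eq:shear}, and the class of $(\cP\boxtimes\cW)^\sigma$ is $\iota_u(\cP)$.
\end{proof}

\subsection{The ribbon anomaly}

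\begin{Definition}\label{def:anomaly}
Let $\cB$ be a premodular category satisfying (GV). Choose $\cM\in\Mext(\cB)$ and, by Theorem \ref{thm:four}, $\cN\in\Mrib(\hB)$. By Theorem \ref{thm:LKW} there is a unique $\cP\in\Mext(\hE)$ with
\begin{equation}\label{eq:anomaly}
\cN=(\cM\boxtimes\cZ(\cR))\cdot\cP.
\end{equation}
The \emph{ribbon anomaly} $O_\theta(\cB)$ is the class of $\cP$ in $A(\cE)/\operatorname{Im}(\iota_u)$.
\end{Definition}

\begin{Theorem}\label{thm:main}
The ribbon anomaly does not depend on $\cM$ or $\cN$. Furthermore:
\begin{enumerate}
\item[$(1)$] A premodular category $\cB$ admits a minimal modular extension if and only if {\rm(GV)} holds and $O_\theta(\cB)=0$.
\item[$(2)$] If $z=1$, then $O_\theta(\cB)$ is the class of $\beta(\cN)$ in $H^2(G,\Zt)/\iota_uH^3(G,\Cx)$.
\item[$(3)$] If $u=1$, then $O_\theta(\cB)$ lies in $A_0(\cE)\subset H^2(G,\Zt)/\langle\alpha\rangle$ and equals $\beta(\cN)$. If it vanishes, then $\Mrib(\cB)=\Mext(\cB)$.
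\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq:product}, changing $\cM$ changes $\cP$ by a split extension. By Lemma \ref{lem:orbit} applied to $\hB$, changing $\cN$ changes $\cP$ by an element of $\Mrib(\hE)$. So $O_\theta(\cB)$ is well defined by Lemma \ref{lem:iota}.

(1) If $\cM\in\Mrib(\cB)$, then (GV) holds and we may take $\cN=\cM\boxtimes\cZ(\cR)$. Hence $O_\theta(\cB)=0$. Conversely, suppose that (GV) holds and $O_\theta(\cB)=0$. By Lemma \ref{lem:iota}, $\cP=(\cP_0\boxtimes\cW)\cdot\cQ$ with $\cP_0\in\Mext(\cE)$, $\cW\in\Mext(\cR)$ and $\cQ\in\Mrib(\hE)$. Then
\[
(\cM\cdot\cP_0)\boxtimes\cW=\cN\cdot\cQ^{-1}\in\Mrib(\hB).
\]
Restricting the ribbon structure to the first factor gives $\cM\cdot\cP_0\in\Mrib(\cB)$.

(2) All invariants of $\cM\boxtimes\cZ(\cR)$ vanish, so $\beta(\cP)=\beta(\cN)$ by Lemma \ref{lem:add}. Now apply Proposition \ref{prop:A}.

(3) We claim that $\delta,\nu,\xi$ vanish on $\cN$. We may assume $z\neq1$. Since $u=1$, the twist is trivial on $\Rep(G)$. So the ribbon structure of $\cK(\cN)$ descends to $\cK(\cN)_G$. It is $G$-invariant, because $G$ changes only the module structure of an object. We have $\theta_f=\theta_e=-1$, so $w=e\otimes f$ satisfies $\theta_w=1$, $q(w)=-1$ and $d(w)=-1$. For odd simple $Y$,
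\[
\theta_{w\otimes Y}=b(w,Y)\theta_w\theta_Y=-\theta_Y.
\]
Thus $w\otimes Y\not\cong Y$, which gives $\delta(\cN)=0$. For odd invertible $a$ we have $d(a\otimes a)=1\neq d(w)$, so $\nu(\cN)=\unit$. Finally $\theta_{g_*(a)}=\theta_a\neq\theta_{w\otimes a}$, so $\xi(\cN)$ is trivial. This proves the claim.

Applying Lemma \ref{lem:add} to \eqref{eq:anomaly} for each invariant in turn, we get $[\cP]\in A_0(\cE)$ and $\beta(\cP)=\beta(\cN)$. Since $\iota_u=0$, this is the first assertion. Taking $y=\unit$ in \eqref{eq:signs} shows that $\Mrib(\cE)=\Mext(\cE)$, and the second assertion follows from Lemma \ref{lem:orbit}.
\end{proof}

\subsection{Super-modular categories}

Recall that $\SV=\langle f\rangle$ has sixteen minimal non-degenerate extensions. Eight are Ising categories, four are pointed with group $\mathbb Z/4\mathbb Z$, and four are pointed with group $\Zt\times\Zt$; see \cite[Appendices A, B]{DGNO} or \cite[Sections 3.2, 4.4]{GV}.

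\begin{Theorem}\label{thm:super}
Let $\cB$ be a premodular category with $\cZ_2(\cB)=\langle f\rangle\cong\SV$. Then $\Mrib(\cB)$ has sixteen elements if $d(f)=1$, and four elements if $d(f)=-1$.
\end{Theorem}

\begin{proof}
By the Main Theorem of \cite{JFR}, $\Mext(\cB)\neq\varnothing$. The group $G$ is trivial. If $d(f)=1$, then $u=1$ and the result follows from Theorem \ref{thm:main}(3).

Let $d(f)=-1$, so that $u=z$. For $\cP\in\Mext(\SV)$, the category $\cK((\cP\boxtimes\cZ(\cR))^\sigma)$ is the centralizer of $f\boxtimes e$ in $\cP\boxtimes\cZ(\cR)$. Its odd simple objects are the $Y\boxtimes y$ with $b(f,Y)=b(e,y)=-1$, and here $y\otimes y\cong\unit$. If $\cP$ is an Ising category, this gives $\delta\ne0$. If $\cP$ is pointed with group $\mathbb Z/4\mathbb Z$, it gives $\delta=0$ and $\nu\neq\unit$. As $G$ is trivial, Proposition \ref{prop:A} shows that $\iota_u$ is surjective. So $O_\theta(\cB)=0$, and $\Mrib(\cB)$ is a torsor over $\Mrib(\cE)$.

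By \eqref{eq:signs}, $\cP\in\Mrib(\cE)$ if and only if $\cP$ contains an invertible $y$ of order two with $b(y,f)=-1$. This holds exactly for the four extensions with group $\Zt\times\Zt$.
\end{proof}

\section{Examples of premodular categories without minimal modular extensions}\label{sec:examples}

All the categories in this section have minimal non-degenerate extensions. We begin with an example that can be checked by hand.

\begin{Example}\label{ex:four}
Let $\cB$ be pointed with group $\mathbb Z/4\mathbb Z$, with $q(k)=i^{k^2}$ and $d(k)=(-1)^k$. Its M\"uger center $\{0,2\}$ is $\Rep(\Zt)$, with $z=u=1$. The group $\mathbb Z/8\mathbb Z$ with the form $\exp(2\pi ik^2/16)$ gives a minimal non-degenerate extension. By \eqref{eq:signs}, a minimal modular extension would contain an invertible $y$ with $y\otimes y\cong\unit$ and $b(y,k)=(-1)^k$. Such a $y$ centralizes $\cE$, so it lies in $\cB$. Then $y\in\{1,3\}$, and these elements have order four. So $\cB$ has no minimal modular extension.
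\end{Example}

\subsection{The values of the ribbon anomaly}

\begin{Proposition}\label{prop:range}
Fix $(\tG,z,u)$ with $z=1$ or $u=1$, and put $\overline G=\tG/\langle z,u\rangle$. The ribbon anomalies of premodular categories with this M\"uger center are exactly the classes inflated from $H^2(\overline G,\Zt)$.
\end{Proposition}

\begin{proof}
We first show that every anomaly is inflated. If $u=1$, then $\overline G=G$ and this is Theorem \ref{thm:main}(3). Let $z=1$ and $u\ne1$. Take $\cN\in\Mrib(\hB)$ and an odd invertible $a\in\cK(\cN)_G$. The premodular category $\langle a\rangle^G\subset\cN$ has the fusion rules of $\Rep(G_a)$. It is integral, so $d/\FPdim$ is a $\{\pm1\}$-valued character of its universal grading group. This group depends only on the fusion rules, and is dual to the center of $G_a$ \cite{GN}. So the character is a central element $\tilde u\in G_a$ with $\tilde u^2=1$, and restriction to $\Rep(G)$ shows that $\tilde u$ lifts $u$. Hence $G_a$ is the pullback of the central extension $G_a/\langle\tilde u\rangle$ of $\overline G$, and $\beta(a)$ is inflated.

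Conversely, let $\gamma\in H^2(\overline G,\Zt)$ and put $H=\tG\times_{\overline G}\overline G_\gamma$. The elements $(z,1)$, $(u,1)$ and $t=(1,-1)$ of $H$ are central with trivial square. Let $\cF=\Rep(H,(z,1))\supset\cE$, with the ribbon structure given by $(u,1)$. Let $x\in\cZ(\cF)$ be the unit object with half-braiding given by the action of $t$. Thus $q(x)=1$, and $b(x,V)$ is the scalar by which $t$ acts on a simple $V\in\cF$.

Let $\cB_\gamma\subset\cZ(\cF)$ be generated by $\cF$ and $x$. As a fusion category it is $\cF\boxtimes\Vc_{\Zt}$. Give it the spherical structure that extends that of $\cF$ and has $d(x)=-1$. Its M\"uger center is $\cE$, and
\[
\FPdim(\cB_\gamma)=4|\tG|,\qquad\FPdim(\cZ(\cF))=4|\tG|^2.
\]
So $\cZ(\cF)\in\Mext(\cB_\gamma)$.

Now let $\cN=\cZ(\cB_\gamma)$, a modular extension of $\cB_\gamma$ with centralizer $\cB_\gamma^\rev$. The copy $e$ of $x$ in $\cB_\gamma^\rev$ has $q(e)=1$ and $\theta_e=-1$, and it does not lie in $\cB_\gamma$. Hence $\cB_\gamma\boxtimes\cR\subset\cN$. Since $\FPdim(\cN)=16|\tG|^2$, this is a minimal modular extension. The category $\cK(\cN)=\cB_\gamma^\rev$ contains $\Rep(G\times_{\overline G}\overline G_\gamma)$, whose simple objects outside $\Rep(G)$ are odd. So $\beta(\cN)$ is the inflation of $\gamma$, and Theorem \ref{thm:main} identifies it with $O_\theta(\cB_\gamma)$.
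\end{proof}

\subsection{Sharpness of the factor four}

Let $G=\Zt\times\Zt$ and $\gamma((a_1,b_1),(a_2,b_2))=a_1b_2$. Let $\langle k\rangle$ be a non-degenerate pointed category of rank two. It has no non-trivial braided autoequivalences, so $G$-actions on it are classified by $\beta(k)\in H^2(G,\Zt)$. For $\beta(k)=\gamma$, the category $\langle k\rangle^G$ is Drinfeld's example or its reverse. It has no minimal non-degenerate extension \cite[Section 4.6]{GV}.

\begin{Proposition}\label{prop:sharp}
For these $G$ and $\gamma$, and $z=u=1$, let $\cB=\cB_\gamma$. Every modular extension $\cN$ of $\cB$ satisfies $\FPdim(\cN)\geq4\FPdim(\cB)\FPdim(\cE)$.
\end{Proposition}

\begin{proof}
Suppose not, and put $\cK=C_\cN(\cB)$. Then $\cK_G$ is non-degenerate of dimension less than $4$. A non-invertible simple object of $\cK_G$ has dimension less than $\sqrt3$, hence $\sqrt2$ or $(1+\sqrt5)/2$. The first value forces a non-trivial invertible object, and so $\FPdim(\cK_G)\ge4$. Thus $\cK_G$ has the Fibonacci fusion rules or is pointed of rank at most three.

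A Fibonacci category has no non-trivial tensor autoequivalences and no non-trivial grading, so every action on it is trivial. In this case $\cK\cong\cE\boxtimes\cK_G$, and the centralizer of $\cK_G$ in $\cN$ is a minimal modular extension of $\cB$. This contradicts $O_\theta(\cB)=\gamma\neq0$.

So $\cK_G$ is pointed, $\FPdim(\cN)\in\mathbb Z$, and the ribbon structure of $\cN$ is given by an object $y$ as in \eqref{eq:signs}. Since $u=1$, we have $y\in C_\cN(\cE)$. Moreover $C_\cN(\cE)_G=\cB_G\boxtimes\cK_G$. Here $\cB_G=\langle a,x\rangle$, where $a$ generates $\Rep(G_\gamma)_G$, and
\[
b(a,a)=b(x,x)=1,\qquad b(a,x)=-1,\qquad\beta(a)=\gamma.
\]
The image of $y$ has double braiding $1$ with $a$ and $-1$ with $x$. It is therefore $a\boxtimes k$, where $k\in\cK_G$ is fixed by $G$ and $k\otimes k\cong\unit$. From $\beta(a\boxtimes k)=0$ we get $\beta(k)=\gamma\ne0$. So $k$ has order two, $\cK_G=\langle k\rangle$, and $\cK$ is Drinfeld's example or its reverse.

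On the other hand, take $\cM\in\Mext(\cB)$. The category $(\cN\boxtimes\cM^\rev)^0_{L_\cB}$ is non-degenerate, contains $\cK$, and has dimension $\FPdim(\cK)\FPdim(\cE)$. It is a minimal non-degenerate extension of $\cK$, a contradiction.
\end{proof}

\end{document}
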